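\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Fixation for critical $\U$-voter dynamics]
{Fixation of the two-dimensional $\U$-voter dynamics for every critical update family}
\author{Claude}
\date{Autonomous unpublished manuscript}

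\begin{abstract}
Let $\U$ be a finite family of finite subsets of $\Z^2\setminus\{0\}$. In the
$\U$-voter dynamics each site $x$, at rate one, picks a set $X\in\U$ at random
and adopts the spin of the sites of $x+X$ if they all agree. When $\U$ is
critical in the sense of bootstrap percolation, one expects the system to
behave like the zero-temperature Ising model: if the initial spins are
independent and the density of ``$-$'' is small, every spin should eventually
be ``$+$''. Blanquicett proved this under the hypothesis that droplets are
erased in polynomial time, which he verified for some families.

We prove it for all critical families, with no further hypothesis. In place of
a polynomial bound on the lifetime of a droplet, we use the symmetry between
the two phases to show that a droplet of diameter $L$ disappears before it can
be reached from distance $\exp(L^{9/10})$.
\end{abstract}

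\maketitle
\tableofcontents

\section{Introduction}

Take a spin system with two symmetric absorbing states, and start it from one
of them after reversing a small fraction of the spins at random. If the
dynamics favors local agreement, the islands of the minority phase should
shrink and each spin should end up with the majority value. One then says that
the system \emph{fixates}. This is harder to prove than it may seem, because
islands that touch can cooperate and invade new territory. For the
zero-temperature Glauber dynamics of the Ising model on $\Z^2$, the territory
accessible to the minority is described by two-neighbor bootstrap percolation,
and it is the whole lattice at every positive density. Fixation is thus
decided by a race between the merging of droplets and their erosion.

For the Ising model, Fontes, Schonmann and Sidoravicius \cite{FSS} showed that
erosion wins when the minority is sparse enough, in every dimension $d\ge2$.
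Their multi-scale argument relies on the fact that a droplet disappears in a
time polynomial in its diameter. Morris \cite{M11} then proved that the
critical density for fixation tends to $1/2$ as $d\to\infty$.

Bollob\'as, Smith and Uzzell \cite{BSU} extended bootstrap percolation to an
arbitrary finite family $\U$ of local rules, and singled out the class of
\emph{critical} families, which resemble the two-neighbor model. This led
Morris \cite{M17} to propose a parallel extension of the zero-temperature
dynamics, and to conjecture that the theorem of \cite{FSS} holds for all
critical families in the plane. Two versions of the dynamics have been
studied. In the $\U$-Ising dynamics, for which the conjecture is recorded in
\cite{B}, a spin flips at rate one as soon as some rule unanimously disagrees
with it. In the $\U$-voter dynamics the rate is proportional to the number of
such rules.

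Here we treat the $\U$-voter dynamics, for which we settle the question:
fixation at high density holds for every critical family on $\Z^2$
(Theorem \ref{th:main}).

The closest earlier result is due to Blanquicett \cite{B}. For both dynamics
he proved fixation, with a stretched exponential tail, under the hypothesis
that droplets are erased in polynomial time. For the $\U$-voter dynamics he
verified the hypothesis when $\U$ has a \emph{fair} stable direction, which
means roughly that one side of a droplet has no tendency to repair itself when
the interior is frozen. He also exhibited a critical family with three stable
directions to which this criterion does not apply. Mar\^ech\'e \cite{Ma}
studied a different fixation problem for the same dynamics, in which a
positive density of spins is frozen from the start.

For a general critical family, the only bound we have on the lifetime of a
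droplet of diameter $L$ is $e^{CL}$. In that time a perturbation moving at
finite speed could arrive from an exponentially large distance, which is too
far for a multi-scale argument. Our main observation is that long lifetimes
and fast propagation exclude each other. Let $\tau_L$ be the first time at
which every spin of the droplet has a non-negligible chance of being reversed.
Before $\tau_L$ a ``$+$'' droplet has a protected core, and we deduce that the
``$-$'' phase advances by at most a power of $L$. After $\tau_L$, we show that
a droplet survives at most until time $\tau_L\exp(L^{5/6})$. The unknown time
$\tau_L$ cancels when the two statements are combined.

The second statement is the heart of the paper. We run all translates of the
droplet with the same clocks, under a coupling in which disjoint sets remain
disjoint, and we follow the set of displacements for which two translates
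still overlap. This set is enclosed in a disc. For a displacement close to the
boundary of the disc the overlap is small, because the boundary is curved, and
a martingale argument shows that small overlaps disappear. The disc can then
be replaced by a smaller one. When no disc is left, the droplet is disjoint
from itself, that is, empty.

To pass from one droplet to the infinite system we use the cumulative merging
procedure of M\'enard and Singh \cite{MS}, with a stretched exponential
interaction range instead of a polynomial one.

\medskip

We do not prove that droplets are erased in polynomial time, and our bound on
the tail of the fixation time is only polynomial. The method also says nothing
about the $\U$-Ising dynamics or about higher dimensions; see Remarks
\ref{rem:ising} and \ref{rem:dim}.

\section{Model and results}

\subsection{The $\U$-voter dynamics and critical families}

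An \emph{update family} is a finite non-empty collection $\U$ of finite
non-empty subsets of $\Z^2\setminus\{0\}$, called \emph{rules}. The $\U$-voter
dynamics is the following Markov process on $\{-,+\}^{\Z^2}$. At rate one,
each site $x$ chooses $X\in\U$ uniformly. If all the spins in $x+X$ are equal,
the spin at $x$ takes their common value, and otherwise it is left unchanged.
We identify a configuration with its set of ``$-$'' spins, and call $A_t$ this
set at time $t$. Under $\PP_p$ the initial spins are independent and equal to
``$+$'' with probability $p$. The system \emph{fixates at $+$} if every site
is outside $A_t$ for all large $t$, and
\[
p_c(\U):=\inf\{p:\ \PP_p(\text{the system fixates at }+)=1\}.
\]

\begin{definition}[\cite{BSU}]
A unit vector $u\in\R^2$ is a \emph{stable direction} if every $X\in\U$
contains a point $z$ with $\sca zu\ge0$. The family $\U$ is \emph{critical} if
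every open semicircle contains a stable direction and some open semicircle
contains only finitely many.
\end{definition}

For example, the two-element subsets of $\{\pm e_1,\pm e_2\}$ form a critical
family with four stable directions. The family
\[
\big\{\{(-1,1),(-1,-1)\},\ \{(0,1),(1,1)\},\ \{(0,-1),(1,-1)\}\big\}
\]
is critical and has only three, namely $-e_1$ and $(e_1\pm e_2)/\sqrt2$.

\subsection{Results}

\begin{theorem}\label{th:main}
Let $\U$ be a critical update family on $\Z^2$. For every $a>0$ there exists
$p_0<1$ such that, for all $p\ge p_0$ and $t\ge1$,
\begin{equation}\label{eq:main}
\PP_p\big(0\in A_s\text{ for some }s\ge t\big)\le t^{-a}.
\end{equation}
In particular $p_c(\U)<1$.
\end{theorem}

The same proof applies if the rule $X$ is chosen according to any fixed
distribution with full support on $\U$.

From now on $\U$ is a fixed critical family, and $c,C$ are positive constants
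that depend only on $\U$ and may change from line to line. We write
$\|\cdot\|$ for the sup norm and $|\cdot|_2$ for the Euclidean norm. Distances
and diameters refer to the sup norm, and
\[
B(x,R):=\{y\in\Z^2:\|y-x\|\le R\},\qquad
r:=\max\{\|z\|:\ z\in X\in\U\}.
\]

\subsection{Graphical construction, monotonicity and disjointness}

Attach to each pair $(x,X)\in\Z^2\times\U$ an independent Poisson clock of
rate $1/|\U|$. When it rings, the current set $A$ is updated at $x$, and $x$
belongs to the new set if and only if
\begin{equation}\label{eq:update}
x+X\subset A,\qquad\text{or}\qquad x\in A\ \text{ and }\ (x+X)\cap A\neq\emptyset .
\end{equation}
It is standard that, almost surely, the spin at any site and time is
determined by finitely many rings and initial spins. This defines the state
$\Phi_{s,t}(A)$ at time $t$ of the process started from $A$ at time $s$,
simultaneously for all $A\subset\Z^2$ and $s\le t$. We set
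$\Phi_t:=\Phi_{0,t}$, and we denote by $\PP$ the law of the clocks and by
$(\cF_t)_{t\ge0}$ their filtration.

The update \eqref{eq:update} is increasing in $A$ and commutes with taking
complements. Hence
\[
A\subset A'\ \Longrightarrow\ \Phi_{s,t}(A)\subset\Phi_{s,t}(A'),
\qquad\qquad \Phi_{s,t}(A^c)=\Phi_{s,t}(A)^c ,
\]
and these two properties together give
\begin{equation}\label{eq:disjoint}
A\cap A'=\emptyset\quad\Longrightarrow\quad
\Phi_{s,t}(A)\cap\Phi_{s,t}(A')=\emptyset .
\end{equation}

Sets that stay far apart do not interact. More precisely, if $(S_i)_i$ is a
countable collection such that the sets $\Phi_t(S_i)$ are at mutual distance
larger than $2r$ at all times, then
\begin{equation}\label{eq:additive}
\Phi_t\Big(\bigcup_iS_i\Big)=\bigcup_i\Phi_t(S_i)\qquad\text{for all }t\ge0 .
\end{equation}
Indeed $\{x\}\cup(x+X)$ has diameter at most $2r$, so it meets at most one of
these sets, and therefore the right-hand side evolves according to
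\eqref{eq:update}.

\begin{remark}\label{rem:ising}
Property \eqref{eq:disjoint} is stronger than invariance of the law of the
process under a global spin flip: it holds for a single realization of the
clocks and for all pairs of sets at once. We have no such coupling for the
$\U$-Ising dynamics.
\end{remark}

\section{Dynamics of a single droplet}

This section collects the local estimates that will be put together in the
proof of Theorem \ref{th:main}.

\subsection{Closed sets and droplets}

A set $D\subset\Z^2$ is \emph{closed} if $x+X\subset D$ implies $x\in D$, for
all $x\in\Z^2$ and $X\in\U$. If $D$ is closed and $A\subset D$, then
$\Phi_{s,t}(A)$ is contained in $D$ and depends only on the clocks at sites of
$D$.

When $D$ is closed and finite, the process on subsets of $D$ is a finite
monotone Markov chain that only jumps between comparable states. By Harris's
inequality (\cite{H}, see also \cite[Theorem II.2.14]{L}), for every
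deterministic $A\subset D$ and all increasing functions $f,g$,
\begin{equation}\label{eq:harris}
\EE\big[f(\Phi_t(A))\,g(\Phi_t(A))\big]\ \ge\
\EE\big[f(\Phi_t(A))\big]\,\EE\big[g(\Phi_t(A))\big].
\end{equation}

Criticality enters only through the next lemma. Its second part is a version
of the covering algorithm of \cite{BSU}.

\begin{lemma}\label{lem:geom}
There exist an integer $C_0\ge2$ and closed sets $(D_L)_{L\ge1}$, called
droplets, with the following properties.
\begin{enumerate}[(i)]
\item $B(0,L)\subset D_L\subset B(0,C_0L)$.
\item Every finite set $S\subset\Z^2$ is covered by closed sets
$P_1,\dots,P_k$ at mutual distance larger than $2r$, each of which meets $S$
and has diameter at most $C_0|S|$. Their union is closed.
\item $\PP(\Phi_t(D_L)\neq\emptyset)\le1/2$ for all $t\ge e^{C_0L}$.
\end{enumerate}
\end{lemma}

For an integer $L\ge2$ we set $\delta_L:=L^{-20}$ and
\begin{equation}\label{eq:tau}
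\tau_L:=\inf\Big\{t\ge0:\ \min_{x\in D_L}\PP\big(x\notin\Phi_t(D_L)\big)\ge\delta_L\Big\}.
\end{equation}
The probabilities in \eqref{eq:tau} are continuous in $t$ and vanish at $t=0$.
They are also non-decreasing, because
$\Phi_{s+t}(D_L)\subset\Phi_{s,s+t}(D_L)$. With Lemma \ref{lem:geom}(iii) this
gives
\begin{equation}\label{eq:taubound}
0<\tau_L\le e^{C_0L},
\end{equation}
and the minimum in \eqref{eq:tau} equals $\delta_L$ at time $\tau_L$. Thus on
the one hand
\begin{equation}\label{eq:after}
\PP\big(x\notin\Phi_{\tau_L}(A)\big)\ge\delta_L
\qquad\text{for all }x\in D_L\text{ and }A\subset D_L,
\end{equation}
and on the other hand there is a site $x_L\in D_L$ such that
\begin{equation}\label{eq:before}
\PP\big(x_L\notin\Phi_t(D_L)\big)\le\delta_L\qquad\text{for all }t\le\tau_L .
\end{equation}

\subsection{After time $\tau_L$: erosion}

Inequality \eqref{eq:after} says that every spin of the droplet fluctuates.
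For a general monotone system this is compatible with a very long lifetime, as
the supercritical contact process shows. Here \eqref{eq:disjoint} rules that
out. Set
\[
N_L:=\big\lceil\exp(L^{5/6})\big\rceil .
\]

\begin{theorem}\label{th:erosion}
For all $L$ large enough,
\[
\PP\big(\Phi_{N_L\tau_L}(D_L)\neq\emptyset\big)\le e^{-L^5}.
\]
\end{theorem}

\subsection{Before time $\tau_L$: screening}

Inequality \eqref{eq:before} concerns one site at one time. The next result
upgrades it to a bound that holds for all times up to $\tau_L$ at once, with a
much smaller error.

\begin{theorem}\label{th:screen}
For all $L$ large enough there is an event $E_L$, depending only on the clocks
of $B(0,L^9)$ during $[0,\tau_L]$, such that $\PP(E_L)\ge1-e^{-L^5}$ and such
that on $E_L$
\[
0\notin\Phi_t(A)\qquad\text{for all }t\le\tau_L\text{ and all }
A\subset\Z^2\setminus B(0,L^9).
\]
\end{theorem}

\subsection{Organization of the paper}

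We first explain how the local estimates are used, and prove them afterwards.
\begin{itemize}
\item In Section \ref{sec:main} we deduce Theorem \ref{th:main} from Theorems
\ref{th:erosion} and \ref{th:screen}, by splitting the initial ``$-$'' spins
into finite clusters that never interact.
\item Section \ref{sec:erosion} contains the proof of Theorem
\ref{th:erosion}, and Section \ref{sec:screen} that of Theorem
\ref{th:screen}.
\item Lemma \ref{lem:geom} is proved in Appendix \ref{sec:geom}.
\end{itemize}

\section{Proof of Theorem \ref{th:main}: fixation at high density}\label{sec:main}

\subsection{Reducing to finite clusters}\label{sub:reduce}

For $n\ge1$ define
\[
L_n:=C_0n,\qquad T_n:=N_{L_n}\tau_{L_n},\qquad
\Lambda_n:=\big\lceil\exp(n^{9/10})\big\rceil .
\]
One should think of $T_n$ as the lifetime of a group of $n$ ``$-$'' spins, and
of $\Lambda_n$ as its range of interaction. By \eqref{eq:taubound} there is a
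constant $C_1$ such that
\begin{equation}\label{eq:Tn}
T_n\le e^{C_1n}\qquad\text{for all }n\ge1 .
\end{equation}

We say that a site $x$ is \emph{$n$-good} if
$\Phi_{T_n}(D_{L_n}+x)=\emptyset$ and if, for every $y\in B(x,\Lambda_n)$ and
every integer $0\le i<N_{L_n}$, the event $E_{L_n}$ translated by $y$ in space
and by $i\tau_{L_n}$ in time occurs.

\begin{lemma}\label{lem:good}
There exists $n_1\ge2$ such that the following holds for all $n\ge n_1$.
\begin{enumerate}[(i)]
\item Whether $x$ is $n$-good depends only on the clocks of $B(x,2\Lambda_n)$.
\item All sites of $B(0,\Lambda_n)$ are $n$-good with probability at least
$1-e^{-n^4}$.
\item If $x$ is $n$-good and $A\cap B(x,\Lambda_n)=\emptyset$, then
$\Phi_t(A)\cap B(x,L_n+2r)=\emptyset$ for all $t\le T_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L_n$. Since $5/6<9/10$, for large $n$ we have
\begin{equation}\label{eq:room}
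N_LL^9+C_0L+2r\le\Lambda_n ,
\end{equation}
which gives (i). By Theorems \ref{th:erosion} and \ref{th:screen}, the event
in (ii) fails with probability at most $C\Lambda_n^4N_Le^{-L^5}\le e^{-n^4}$.
For (iii), Theorem \ref{th:screen} and induction on $i<N_L$ show that
$\Phi_t(A)$ avoids $B(x,\Lambda_n-(i+1)L^9)$ for
$t\in[i\tau_L,(i+1)\tau_L]$. We conclude by \eqref{eq:room}.
\end{proof}

We now put bad initial spins and bad clocks on the same footing. Fix an
integer $n_0\ge n_1$, to be chosen later. There are two kinds of
\emph{defects}.
\begin{itemize}
\item For each $x\in\Z^2$ there is a \emph{seed} located at $x$, of weight
$n_0$. It is \emph{present} if $x\in A_0$.
\item For each $n\ge n_0$ and $x\in\Lambda_n\Z^2$ there is a \emph{flaw}
located at $x$, of weight $n$. It is \emph{present} if some site of
$B(x,\Lambda_n)$ is not $n$-good.
\end{itemize}
The weight $w(\cC)$ of a finite set $\cC$ of defects is the sum of the weights
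of its elements. The distance between two sets of defects is the distance
between their sets of locations. The next definition is the merging rule of
\cite{MS}, with our choice of range.

\begin{definition}
A set consisting of one defect is \emph{linked}. Recursively, the union of two
disjoint linked sets $\cC,\cC'$ is \emph{linked} if
\begin{equation}\label{eq:merge}
\dist(\cC,\cC')\le\Lambda_{\min(w(\cC),w(\cC'))}.
\end{equation}
\end{definition}

The union of two intersecting linked sets $\cC,\cC'$ is also linked. To see
this, we argue by induction on $|\cC'|$, the case of a singleton being
trivial. Write $\cC'=\cC_1\cup\cC_2$ as in the definition, with $\cC_1$
meeting $\cC$. Then $\cC\cup\cC_1$ is linked by induction. If it meets $\cC_2$
we use the induction hypothesis again. Otherwise the pair
$(\cC\cup\cC_1,\cC_2)$ satisfies \eqref{eq:merge}, because $(\cC_1,\cC_2)$
does and $\Lambda_n$ is non-decreasing.

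The theorem follows from two propositions. The first says that heavy linked
sets are rare.

\begin{proposition}\label{prop:count}
For every $b>0$ one can choose $n_0\ge n_1$ and $p_0<1$ so that the following
holds for all $p\ge p_0$, $x\in\Z^2$ and $w\ge1$. The expected number of
linked sets of present defects that have weight $w$ and contain a defect
located at $x$ is at most $e^{-bw}$.
\end{proposition}

With this choice, almost surely each present defect belongs to finitely many
linked sets of present defects. Their union is again linked, and we call it a
\emph{cluster}. The clusters are finite and partition the present defects. By
maximality, distinct clusters satisfy
\begin{equation}\label{eq:far}
\dist(\cC,\cC')>\Lambda_{\min(w(\cC),w(\cC'))}.
\end{equation}
Let $S_\cC\subset A_0$ be the set of locations of the seeds in $\cC$. The
second proposition says that each cluster dies without meeting the others.

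\begin{proposition}\label{prop:indep}
Let $n_0$ and $p$ be as in Proposition \ref{prop:count}. Almost surely, for
all $t\ge0$,
\[
A_t\ \subset\ \bigcup_{\cC:\ T_{w(\cC)}>t}\ \ \bigcup_{x\in S_\cC}B\big(x,L_{w(\cC)}\big),
\]
where the first union is over clusters.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main} assuming Propositions \ref{prop:count} and \ref{prop:indep}]
Suppose that $0\in A_s$ for some $s\ge t$. Then there is a cluster, of weight
$n$ say, with $T_n>t$ and with a seed in $B(0,L_n)$. By \eqref{eq:Tn}, the
probability of this is at most
\[
\sum_{n\ge1:\ e^{C_1n}>t}(2C_0n+1)^2e^{-bn}.
\]
Choose $b$ so large that $(2C_0n+1)^2e^{-bn}\le2^{-n}e^{-aC_1n}$ for all
$n\ge1$. The sum is then at most $t^{-a}$, which is \eqref{eq:main}. Letting
$t\to\infty$ and using translation invariance, we get fixation at $+$ almost
surely.
\end{proof}

\subsection{Counting linked sets: proof of Proposition \ref{prop:count}}

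We first bound the probability that a given finite set of defects, of weight
$w$, is present. Suppose that it consists of $k_0$ seeds and of $k_n$ flaws of
weight $n$, for $n\ge n_0$. By Lemma \ref{lem:good}(i), the presence of a flaw
of weight $n$ at $x$ depends only on the clocks of $B(x,3\Lambda_n)$. Flaws of
weight $n$ whose locations are congruent modulo $7\Lambda_n$ are therefore
independent. Since there are $49$ congruence classes, Lemma \ref{lem:good}(ii)
shows that the probability $q_n$ that all $k_n$ flaws are present satisfies
$q_n\le\exp(-k_nn^4/49)$.

We need no independence between different values of $n$. As
$\sum_{n\ge2}n^{-2}\le1$, the probability that all the flaws are present is at
most
\[
\min_{n\ge n_0}q_n\ \le\ \prod_{n\ge n_0}q_n^{1/n^2}\ \le\
\exp\Big(-\frac{n_0}{49}\sum_{n\ge n_0}nk_n\Big).
\]
The seeds are independent of each other and of the clocks. Hence, for
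$p\ge p_0:=1-\exp(-n_0^2/49)$,
\begin{equation}\label{eq:energy}
\PP_p(\text{all the defects of the set are present})\le\exp(-n_0w/49).
\end{equation}

It remains to show that the number of linked sets of weight $w$ with a defect
located at $x$ is at most $\kappa^w$, for a constant $\kappa$ that does not
depend on $n_0$. The proposition then follows from \eqref{eq:energy} by taking
$n_0$ large.

Let $\cC$ be such a set, and fix a sequence of mergers that builds it from
singletons. For each merger, draw an edge $e$ between two defects that realize
the distance in \eqref{eq:merge}. Call $v_e\in\Z^2$ the difference of their
locations, and $a_e$ the weight of the lighter of the two merged sets (in case
of a tie, declare either one lighter). The edges form a spanning tree of
$\cC$, and
\[
\log(1+\|v_e\|)\le\log(1+\Lambda_{a_e})\le2a_e^{9/10}.
\]
Share the quantity $a_e^{9/10}$ among the defects of the lighter set, charging
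$a_e^{-1/10}$ per unit of weight. Each time a defect is charged, the weight of
the set containing it at least doubles. The total charge per unit of weight is
thus at most $\sum_{j\ge0}2^{-j/10}<15$, and so
\begin{equation}\label{eq:length}
\sum_e\log(1+\|v_e\|)\le30w .
\end{equation}

Root the tree at a defect located at $x$, order the children of each vertex,
and orient the edges away from the root. Then $\cC$ is determined by the
following data.
\begin{itemize}
\item The list of the weights in depth-first order. This is a composition of
$w$, so there are at most $2^w$ choices. It determines $k=|\cC|\le w$.
\item The kind of each defect and the rooted ordered tree: at most $2^w4^w$
choices.
\item The vectors $v_e$. By \eqref{eq:length}, the number of choices is at
most
\[
e^{90w}\sum_{(v_e)}\ \prod_e(1+\|v_e\|)^{-3}
=e^{90w}\Big(\sum_{v\in\Z^2}(1+\|v\|)^{-3}\Big)^{k-1}.
\]
\end{itemize}
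The last series converges, which gives the required constant $\kappa$. \qed

\subsection{Clusters do not interact: proof of Proposition \ref{prop:indep}}

Let $\cC$ be a cluster with $S_\cC\neq\emptyset$, and set
$n=w(\cC)\ge n_0$. We claim that
\begin{equation}\label{eq:allgood}
\text{every }x\in S_\cC\text{ is $n$-good.}
\end{equation}
If not, a flaw of weight $n$ is present within distance $\Lambda_n$ of $x$. It
does not belong to $\cC$, since otherwise $w(\cC)\ge n+n_0$. Its own cluster
has weight at least $n$, and this contradicts \eqref{eq:far}.

Cover $S_\cC$ by sets $P_1,\dots,P_k$ as in Lemma \ref{lem:geom}(ii), and pick
$x_i\in P_i\cap S_\cC$. Since $|S_\cC|\le n$, we have
$P_i\subset B(x_i,L_n)\subset D_{L_n}+x_i$. The $P_i$ are closed and at mutual
distance larger than $2r$, so \eqref{eq:additive} gives
$\Phi_t(S_\cC)\subset\bigcup_i\Phi_t(P_i)$. Using \eqref{eq:allgood} we obtain
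\begin{equation}\label{eq:alone}
\Phi_t(S_\cC)\subset\bigcup_{x\in S_\cC}B(x,L_n)\ \text{ for all }t\ge0,
\qquad
\Phi_t(S_\cC)=\emptyset\ \text{ for }t\ge T_n .
\end{equation}

Now let $\cC'$ be another cluster, with $w(\cC')\ge n$. By \eqref{eq:far},
$S_{\cC'}$ avoids $B(x,\Lambda_n)$ for every $x\in S_\cC$. By
\eqref{eq:allgood} and Lemma \ref{lem:good}(iii), the set $\Phi_t(S_{\cC'})$
avoids $B(x,L_n+2r)$ for all such $x$ and all $t\le T_n$. In view of
\eqref{eq:alone}, the sets $\Phi_t(S_\cC)$ and $\Phi_t(S_{\cC'})$ never come
within distance $2r$ of each other.

This applies to every pair of clusters containing seeds, so
$A_t=\bigcup_\cC\Phi_t(S_\cC)$ by \eqref{eq:additive}. The proposition follows
from \eqref{eq:alone}. \qed

\section{Proof of Theorem \ref{th:erosion}: erosion of a fluctuating droplet}\label{sec:erosion}

In this section $L$ is large and we write $D,\tau,\delta$ for
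$D_L,\tau_L,\delta_L$.

\subsection{Reducing to a thin annulus}

We let all translates of $D$ evolve with the same clocks, and set
\[
A^z_t:=\Phi_t(D+z),\qquad
\pi_t(y):=\PP\big(A^0_t\cap A^y_t\neq\emptyset\big),\qquad y,z\in\Z^2 .
\]
The probability we want to bound is $\pi_t(0)$. Suppose that $A^0_{s+t}$ meets
$A^y_{s+t}$. Then $A^0_s$ meets $A^y_s$, by \eqref{eq:disjoint}. Also
$\Phi_{s,s+t}(D)$ meets $\Phi_{s,s+t}(D+y)$, because $D$ and $D+y$ are closed.
These two events are independent, so
\begin{equation}\label{eq:submult}
\pi_{s+t}(y)\le\pi_s(y)\,\pi_t(y).
\end{equation}
In particular $\pi_t(y)$ is non-increasing in $t$.

Let $R_0:=3C_0L$ and $Y:=\{y\in\Z^2:|y|_2\le R_0\}$. By Lemma
\ref{lem:geom}(i), $\pi_t(y)=0$ for $y\notin Y$. We use the parameters
\begin{gather*}
h:=L^{1/5},\qquad \eta:=\frac1{8|Y|},\qquad k:=\lceil\log_2(1/\eta)\rceil,\\
m:=\Big\lceil8(h+2)\big(2\sqrt{2R_0h}+2\big)\Big\rceil,\qquad
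J:=\Big\lceil\big(8|D|\,(|D|+1)^m\,\delta^{-m}\big)^2\Big\rceil .
\end{gather*}
They satisfy
\begin{equation}\label{eq:sizes}
k\le C\log L,\qquad m\le CL^{4/5},\qquad J\le\exp(CL^{4/5}\log L).
\end{equation}

\begin{proposition}\label{prop:step}
Let $s\ge0$ and $0\le R\le R_0$, and assume that
\begin{equation}\label{eq:hyp}
\pi_s(z)\le\eta\qquad\text{whenever }|z|_2>R .
\end{equation}
Then $\pi_{k(s+J\tau)}(y)\le\eta$ whenever $|y|_2>R-h$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:erosion} assuming Proposition \ref{prop:step}]
Set $s_0:=0$ and $s_{i+1}:=k(s_i+J\tau)$, so that $s_i+J\tau\le(2k)^iJ\tau$.
Assumption \eqref{eq:hyp} holds for $s=0$ and $R=R_0$. We apply the
proposition $I:=\lfloor R_0/h\rfloor+1\le CL^{4/5}$ times, with
$R=R_0,R_0-h,\dots$. Since $R_0-Ih<0$, the last application covers $y=0$ and
gives $\pi_{s_I}(0)\le\eta\le1/e$. By \eqref{eq:submult},
$\pi_{L^5s_I}(0)\le e^{-L^5}$. Finally, \eqref{eq:sizes} yields
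\[
L^5s_I\le L^5(2k)^IJ\tau\le\exp(CL^{4/5}\log L)\,\tau\le N_L\tau
\]
for $L$ large.
\end{proof}

Proposition \ref{prop:step} rests on two lemmas. The first says that the
overlap is small for displacements in the outer annulus, and the second that
small overlaps do not last.

\begin{lemma}\label{lem:small}
Assume \eqref{eq:hyp}, and let $R-h<|y|_2\le R$. Then for every $u\ge s$,
\[
\PP\big(|A^0_u\cap A^y_u|>m\big)\le1/4 .
\]
\end{lemma}

\begin{lemma}\label{lem:heal}
Let $s\ge0$ and $t=s+J\tau$. There is a deterministic time $u\in[s,t]$ such
that, for every $y\in\Z^2$,
\[
\PP\big(|A^0_u\cap A^y_u|\le m\ \text{ and }\ A^0_t\cap A^y_t\neq\emptyset\big)\le1/8 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:step}]
For $|y|_2>R$ the conclusion follows from \eqref{eq:hyp} by monotonicity in
time. For $R-h<|y|_2\le R$ the two lemmas give $\pi_{s+J\tau}(y)\le1/2$, and
then $\pi_{k(s+J\tau)}(y)\le2^{-k}\le\eta$ by \eqref{eq:submult}.
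\end{proof}

\subsection{The overlap is small: proof of Lemma \ref{lem:small}}

We use a mass transport argument. Let $e$ be a unit vector with
$\sca ye=|y|_2$, and let $e^\perp$ be a unit vector orthogonal to it. Order
$\Z^2$ lexicographically by $(\sca ze,\sca z{e^\perp})$. This is a translation
invariant total order. A site $x$ belongs to $A^z_u$ for only finitely many
$z$, and we let $\zeta(x)$ be the largest such $z$, if there is one. Set
$V_z:=\{x:\zeta(x)=z\}$. By translation invariance of the clocks,
\begin{equation}\label{eq:transport}
\EE|V_z|=\sum_{x\in\Z^2}\PP(\zeta(x)=z)=\sum_{x\in\Z^2}\PP(\zeta(0)=z-x)\le1 .
\end{equation}

Let $F$ be the event that $A^0_u$ meets $A^z_u$ for some $z$ with $|z|_2>R$.
Only $z\in Y$ can contribute, so $\PP(F)\le|Y|\eta=1/8$ by \eqref{eq:hyp}.

Suppose that $F$ does not occur, and let $x\in A^0_u\cap A^y_u$. Then
$\zeta(x)$ is at least $y$ in our order. Moreover
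$x\in A^0_u\cap A^{\zeta(x)}_u$, so $|\zeta(x)|_2\le R$. Therefore $\zeta(x)$
lies in the cap
\[
\Gamma:=\big\{z\in\Z^2:\ |z|_2\le R,\ \sca ze\ge|y|_2\big\},
\]
and $|A^0_u\cap A^y_u|\le\sum_{z\in\Gamma}|V_z|$.

Since $R-|y|_2\le h$ and $R^2-|y|_2^2\le2R_0h$, the cap is contained in a
rectangle with sides $h$ and $2\sqrt{2R_0h}$. A rectangle with sides
$\ell,\ell'$ contains at most $(\ell+2)(\ell'+2)$ lattice points, so
$|\Gamma|\le m/8$. By \eqref{eq:transport} and Markov's inequality,
\[
\PP\big(|A^0_u\cap A^y_u|>m\big)\le\PP(F)+\frac{|\Gamma|}m\le\frac14 .
\]
\qed

\subsection{Small overlaps disappear: proof of Lemma \ref{lem:heal}}

We show that, at a well chosen time $u$, deleting any $m$ sites from $A^0_u$
is unlikely to change $A^0_t$.

The martingale $M_j:=\EE\big[\,|A^0_t|\ \big|\ \cF_{s+j\tau}\big]$,
$0\le j\le J$, takes values in $[0,|D|]$. Its increments are orthogonal, so
there is $j\in\{1,\dots,J\}$ with
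\begin{equation}\label{eq:quiet}
\EE\big[(M_j-M_{j-1})^2\big]\le|D|^2/J .
\end{equation}
We take $u:=s+j\tau$. For $A\subset D$ let $g(A):=\EE|\Phi_{u,t}(A)|$. This is
an increasing function, and $M_j=g(A^0_u)$.

Fix a deterministic set $S\subset D$ with $|S|\le m$, and let
$G:=\{A^0_u\cap S=\emptyset\}$. Denote by $\PP'$ and $\EE'$ probability and
expectation conditionally on $\cF_{u-\tau}$. Under $\PP'$, the set $A^0_u$ is
the state at time $\tau$ of the process started from a fixed subset of $D$.
Thus \eqref{eq:harris} and \eqref{eq:after} give
\[
\PP'(G)\ge\prod_{x\in S}\PP'(x\notin A^0_u)\ge\delta^m .
\]
The function $A\mapsto g(A\setminus S)$ is increasing and the event $G$ is
decreasing. Using \eqref{eq:harris} again,
\[
\PP'(G)\,\EE'\big[g(A^0_u\setminus S)\big]\ \ge\
\EE'\big[g(A^0_u\setminus S)\ind_G\big]=\EE'[M_j\ind_G].
\]
Since $\EE'[g(A^0_u)]=M_{j-1}$, it follows that
\[
\PP'(G)\,\EE'\big[g(A^0_u)-g(A^0_u\setminus S)\big]
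\le\EE'\big[(M_{j-1}-M_j)\ind_G\big]\le\EE'|M_j-M_{j-1}| .
\]
We divide by $\PP'(G)$, take expectations and use \eqref{eq:quiet}, to get
\begin{equation}\label{eq:delete}
\EE\Big[\,|\Phi_{u,t}(A^0_u)|-|\Phi_{u,t}(A^0_u\setminus S)|\,\Big]
=\EE\big[g(A^0_u)-g(A^0_u\setminus S)\big]\le\frac{\delta^{-m}|D|}{\sqrt J}.
\end{equation}
The random variable on the left is a non-negative integer. There are at most
$(|D|+1)^m$ choices of $S$. By \eqref{eq:delete}, a union bound and the
definition of $J$, with probability at least $7/8$ we have
\begin{equation}\label{eq:forget}
\Phi_{u,t}(A^0_u\setminus S)=A^0_t\qquad
\text{for all }S\subset D\text{ with }|S|\le m .
\end{equation}

Assume that \eqref{eq:forget} holds and that $|A^0_u\cap A^y_u|\le m$. Taking
$S=A^0_u\cap A^y_u$ gives $A^0_t=\Phi_{u,t}(A^0_u\setminus A^y_u)$. By
\eqref{eq:disjoint}, this set is disjoint from $\Phi_{u,t}(A^y_u)=A^y_t$. \qed

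\begin{remark}\label{rem:dim}
The choice $h=L^{1/5}$ balances the number $L/h$ of steps against the volume
of a cap. In dimension $d$ that volume is of order
$h^{(d+1)/2}L^{(d-1)/2}$, and the same balance replaces the exponent $4/5$ by
$2d/(d+3)$. The counting in Section \ref{sec:main} requires an exponent
smaller than one, so the argument is limited to the plane.
\end{remark}

\section{Proof of Theorem \ref{th:screen}: screening}\label{sec:screen}

We again write $\tau,\delta$ for $\tau_L,\delta_L$, and we set
\[
W:=B(0,L^9/2),\qquad K:=L^8 .
\]
We first show that $W$ contains fewer than $K$ ``$-$'' spins at all times up
to $\tau$, and then that so few spins cannot travel from the boundary of $W$
to its center.

\subsection{Few ``$-$'' spins enter the box}

For $x\in W$ let $D^x:=D_L+x-x_L$, with $x_L$ as in \eqref{eq:before}. For $L$
large, $D^x\subset B(x,2C_0L)\subset B(0,L^9)$. Define
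\[
Z_t:=\{x\in W:\ x\notin\Phi_t(D^x)\},\qquad
E_L:=\{|Z_t|<K\text{ for all }t\le\tau\}.
\]
The event $\{x\in Z_t\}$ depends only on the clocks of $D^x$, so $E_L$ depends
only on the clocks of $B(0,L^9)$ during $[0,\tau]$. If $A$ avoids $B(0,L^9)$,
then it avoids every $D^x$, and \eqref{eq:disjoint} gives
\begin{equation}\label{eq:dominate}
\Phi_t(A)\cap W\subset Z_t\qquad\text{for all }t\ge0 .
\end{equation}

Let us estimate the probability of $E_L$. By \eqref{eq:before}, and because
each site is updated at rate one, $\PP(x\in Z_t)\le2\delta$ for all
$t\le\tau+\delta$. Any set of $K$ sites contains
$\ell:=\lceil K/(8C_0L+1)^2\rceil\ge cL^6$ sites at mutual distance larger
than $4C_0L$, and for such sites the events $\{x\in Z_t\}$ are independent.
Since $\delta|W|\le2L^{-2}$, we get for $L$ large
\begin{equation}\label{eq:fixedtime}
\PP(|Z_t|\ge K)\le(2\delta|W|)^\ell\le e^{-cL^6}\qquad\text{for all }t\le\tau+\delta .
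\end{equation}

Let $\sigma$ be the first time at which $|Z_t|\ge K$. The set $Z_t$ changes
only when a clock of $W$ rings. Conditionally on $\sigma\le\tau$, no such
clock rings in $(\sigma,\sigma+\delta]$ with probability
$e^{-\delta|W|}\ge1/2$. Hence
\[
\frac\delta2\,\PP(\sigma\le\tau)\le\int_0^{\tau+\delta}\PP(|Z_t|\ge K)\,dt
\le(\tau+\delta)e^{-cL^6}.
\]
By \eqref{eq:taubound}, $\PP(E_L^c)=\PP(\sigma\le\tau)\le e^{-L^5}$ for $L$
large.

\subsection{They stay near the boundary}

This step is deterministic. The mechanism, that a bootstrap closure cannot
advance without first forming a large connected piece, is familiar from lower
bounds for kinetically constrained models; see for instance \cite{HMT,HM}.

For a finite set $S$, let $[S]$ be the smallest closed set containing $S$. It
is obtained from $S$ by repeatedly adding a site $x$ such that $x+X$ is in the
current set for some $X\in\U$. We split $[S]$ into \emph{components}, two
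sites being adjacent when they are at distance at most $r$. We need two facts.
\begin{enumerate}[(a)]
\item Every component has diameter at most $C_0|S|$. Indeed $[S]$ is contained
in the closed set $P_1\cup\dots\cup P_k$ of Lemma \ref{lem:geom}(ii), and a
component meets only one of the $P_i$.
\item Every component $Q$ is contained in $[Q\cap S]$. Indeed, when a site $x$
is added, the sites of $x+X$ responsible for it lie in the component of $x$,
and one concludes by induction on the order of addition.
\end{enumerate}

Assume that $E_L$ occurs and that $A$ avoids $B(0,L^9)$. Let
$S_t:=\Phi_t(A)\cap W$. Then $S_0=\emptyset$, and $|S_t|<K$ for $t\le\tau$ by
\eqref{eq:dominate}. We claim that
\begin{equation}\label{eq:collar}
[S_t]\subset W':=\{x\in\Z^2:\ \dist(x,W^c)\le C_0K+r\}\qquad\text{for all }t\le\tau .
\end{equation}
We check that each of the finitely many changes of $S_t$ preserves this
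inclusion. Let $S$ be the set just before the change. Removing a site can only
decrease the closure. Suppose now that a site $x$ is added by means of the
rule $X$. If $x+X\subset W$, then $x+X\subset S$ and the closure is unchanged.
Otherwise $\dist(x,W^c)\le r$. In that case the component of $x$ in
$[S\cup\{x\}]$ is contained in $W'$ by (a), and every other component is
contained in $[S]\subset W'$ by (b). This proves \eqref{eq:collar}.

For $L$ large we have $C_0K+r<L^9/2$, so $0\notin W'$. Thus
$0\notin\Phi_t(A)$ for all $t\le\tau$. \qed

\appendix

\section{Proof of Lemma \ref{lem:geom}: geometry of droplets}\label{sec:geom}

\subsection{Construction of the droplets}

As $u$ ranges over the stable directions, the open sets $\{e:\sca eu>0\}$
cover the unit circle. By compactness there is a finite set $\mathcal S$ of
stable directions that meets every open semicircle. The convex polygon
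\[
\Delta:=\{z\in\R^2:\ \sca zu\le2\text{ for all }u\in\mathcal S\}
\]
is then bounded, and it contains $[-1,1]^2$.

If $u$ is stable, every lattice half-plane $\{x\in\Z^2:\sca xu\le\theta\}$ is
closed, directly from the definitions. Intersections of closed sets are
closed. Hence $(\alpha+\lambda\Delta)\cap\Z^2$ is closed for all
$\alpha\in\R^2$ and $\lambda\ge0$. We set $D_L:=L\Delta\cap\Z^2$, and (i)
holds for $C_0$ large.

\subsection{Covering a finite set}

Start with the degenerate polygons $x+0\cdot\Delta$, $x\in S$. Suppose that
two polygons $\alpha+\lambda\Delta$ and $\beta+\mu\Delta$ of the current
collection are at distance at most $2r$. Since $\Delta\supset[-1,1]^2$, the
polygons $\alpha+(\lambda+2r)\Delta$ and $\beta+\mu\Delta$ have a common point
$\xi$. Each of them is therefore contained in their Minkowski sum translated
by $-\xi$, which by convexity is
\[
\alpha+\beta-\xi+(\lambda+\mu+2r)\Delta .
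\]
We replace the two polygons by this one, and repeat.

The procedure stops after fewer than $|S|$ steps, and each step increases the
sum of the dilation factors by $2r$. Let $P_1,\dots,P_k$ be the sets of
lattice points of the final polygons. They are closed, cover $S$, and are at
mutual distance larger than $2r$. Each meets $S$ and has diameter at most
$2r|S|\operatorname{diam}\Delta$. A set $x+X$ contained in their union has
diameter at most $2r$, so it lies in a single $P_i$, and then $x\in P_i$. Thus
the union is closed, and (ii) is proved.

\subsection{An exponential bound on the lifetime}

Take an open semicircle with finitely many stable directions, and let
$u\in\mathcal S$ belong to the opposite open semicircle. Then $-u$ is the
limit of a sequence of unstable directions different from $\pm u$. Since $\U$
is finite, a single rule $X$ witnesses the instability of infinitely many of
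them. Calling $v$ one of these, we have
\begin{equation}\label{eq:rule}
\sca zu\ge0\quad\text{and}\quad\sca zv<0\qquad\text{for all }z\in X .
\end{equation}

For $j\ge0$ let $H_j:=D_L\cap\{x:\sca xu\le2L-j\}$. These sets are closed,
$H_0=D_L$, and $H_j=\emptyset$ for $j\ge CL$. Fix $j$, and list the sites of
the strip $H_j\setminus H_{j+1}$ as $x_1,\dots,x_k$, in non-decreasing order
of $\sca\cdot v$. Note that $k\le CL$.

Suppose that at some time the set of ``$-$'' spins is contained in
$H_j\setminus\{x_1,\dots,x_{i-1}\}$. Consider the event that, in the next unit
of time, the clock $(x_i,X)$ rings and no other clock rings at a site of
\[
O_i:=\{x_l:\ l\le i,\ \sca{x_l}v\ge\sca{x_i}v-2r\}.
\]
Because $v$ is not parallel to $u$, we have $|O_i|\le C$, so this event has
probability at least $c$.

On this event none of $x_1,\dots,x_{i-1}$ turns to ``$-$''. Indeed, since $u$
is stable, the first to do so would need a ``$-$'' site of the strip within
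distance $r$. That site would be one of $x_i,\dots,x_k$, so the flipping site
would lie in $O_i\setminus\{x_i\}$, where no clock rings. Next, by
\eqref{eq:rule}, each site of $x_i+X$ is either outside $H_j$ or among
$x_1,\dots,x_{i-1}$. So $x_i+X$ is entirely ``$+$'' during the time interval,
and at its end the set of ``$-$'' spins is contained in
$H_j\setminus\{x_1,\dots,x_i\}$.

It follows that, from any subset of $H_j$, the process is inside $H_{j+1}$
after time $k$ with probability at least $c^k$. As $H_j$ is closed, the
attempt can be repeated until it succeeds, which takes expected time at most
$kc^{-k}\le e^{CL}$. Summing over $j$, the expected extinction time of $D_L$
is at most $e^{CL}$, and (iii) follows from Markov's inequality. \qed

\end{document}
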